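\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\e{\varepsilon}
\def\de{\delta}
\def\om{\omega}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\cT{{\mathcal T}}
\def\cS{{\mathcal S}}
\def\cZ{{\mathcal Z}}
\def\Dc{{\mathcal D}_{\rm const}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\diag{{\rm diag}\,}
\def\tr{{\rm tr}\,}

\begin{document}
\title[Where convexity ends]{Where convexity ends: constant diagonals of operator tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the set of constant diagonals is convex for every triple of selfadjoint operators and for every commuting subnormal tuple, whereas for a commuting pair of operators it may consist of exactly two points. Thus convexity holds for all $d$-tuples of selfadjoint operators if and only if $d\le3$, and for all commuting $n$-tuples if and only if $n=1$. This settles a problem of M\"uller and Tomilov for every length of the tuple. The positive results follow from an extension of the Fan--Fong trace criterion to tuples.
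\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be an infinite-dimensional separable complex Hilbert space, and let $\cT=(T_1,\dots,T_n)\in B(H)^n$. A point $\la\in\CC^n$ is a \emph{constant diagonal} of $\cT$ if some orthonormal basis $(u_k)$ of $H$ satisfies $\langle T_ju_k,u_k\rangle=\la_j$ for all $j$ and $k$. The set $\Dc(\cT)$ of such points lies in the essential numerical range $W_e(\cT)$, the compact convex set of limits of $(\langle T_jv_k,v_k\rangle)_{j=1}^n$ along orthonormal sequences $(v_k)$. It also contains the interior of $W_e(\cT)$, see \cite{MT1}, and \cite{B,H} for $n=1$. So its convexity is decided on the boundary of $W_e(\cT)$.

Answering a question of Bourin \cite{B}, M\"uller and Tomilov \cite[Theorem 3.9]{MT2} proved that $\Dc(T)$ is convex for a single operator $T$, or equivalently for a pair of selfadjoint operators. They asked what happens for $n\ge2$, in particular for commuting tuples. Recently Zhao \cite[Theorem 10.27]{Z} found six selfadjoint operators, that is, three non-commuting operators, for which convexity fails. To our knowledge, the cases of three, four and five selfadjoint operators, and the case of commuting tuples, have remained open.

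We settle all these cases. First, we construct a \emph{commuting pair} whose set of constant diagonals has any prescribed finite positive number of points, or is countably infinite (Theorem \ref{pair}). In particular, convexity fails for four selfadjoint operators. Next, we show that it holds for any three selfadjoint operators, and for commuting normal or subnormal tuples of any length (Corollary \ref{classes}).

The positive results come from an explicit description of $\Dc(\cT)$. Write $X_\pm$ for the positive and negative parts of a selfadjoint operator $X$. Let $\Lambda(\cT)$ be the set of all $\la\in\CC^n$ such that
\[
\tr X_+=\tr X_-\quad\text{whenever}\quad X=\Re\sum_{j=1}^nc_j(T_j-\la_j),\quad c\in\CC^n,
\]
where infinite traces are allowed. If $X$ has zero diagonal in some basis, then $X_+$ and $X_-$ have the same diagonal in it. Hence $\Dc(\cT)\subset\Lambda(\cT)$. Fan and Fong \cite{FF}, building on \cite{F,FFH}, proved that equality holds for $n=1$. For tuples it can fail, as \cite[Example 4.1]{MT2} shows. We trace the failure to the real vector space
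\[
\cS(\cT)=\{\text{trace class operators in the real span of } I,\ \Re T_j,\ \Im T_j\}.
\]
Our main result, Theorem \ref{main}, says that
\[
\Dc(\cT)=\Lambda(\cT)\quad\text{if $\cS(\cT)$ is commutative or }\dim\cS(\cT)\le2,
\]
and that this set is then convex. The length of the tuple is arbitrary, and the bound $2$ is sharp.

As in \cite{MT1,MT2}, we build a basis by successively absorbing the vectors of a dense set. Lemma \ref{steinitz} adapts the classical argument behind the L\'evy--Steinitz rearrangement theorem, and Lemma \ref{realize} uses a finite Naimark dilation. The theorems of \cite{F,FF,MT2} are not used in the proofs.

\section{Non-convexity for commuting pairs}

We use two tools. The first is Parker's theorem: every complex square matrix is unitarily equivalent to a matrix with constant diagonal, see \cite[Theorem 1.3.4]{HJ}. The second is the following special case of Theorem \ref{zero}, whose proof does not depend on this section.

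\begin{itemize}
\item[$(*)$] Let $A,B$ be selfadjoint operators on an infinite-dimensional separable \emph{real} Hilbert space. Suppose that $B$ is of trace class with $\tr B=0$, and that the essential spectrum of $A$ contains points of both signs. Then $A$ and $B$ have zero diagonals in a common orthonormal basis.
\end{itemize}

\begin{theorem}\label{pair}
For every $m\in\NN\cup\{\infty\}$ there are commuting operators $T_1,T_2\in B(H)$ such that
\[
\Dc(T_1,T_2)=\bigl\{\bigl(0,\,i(3-1/j)\bigr): j\in\NN,\ j\le m\bigr\}.
\]
Consequently, convexity fails for some commuting $n$-tuple for each $n\ge2$, and for some $d$-tuple of selfadjoint operators for each $d\ge4$.
\end{theorem}

\begin{proof}
Let $e_1,e_2,e_3$ be the standard basis of $\CC^3$, and put
\[
C_1=\begin{pmatrix}-10&5&-5\\6&0&0\\6&0&5\end{pmatrix},\qquad
C_2=\begin{pmatrix}0&15&10\\18&0&30\\-12&-30&0\end{pmatrix}.
\]
Then
\[
C_1C_2=C_2C_1=\begin{pmatrix}150&0&50\\0&90&60\\-60&-60&60\end{pmatrix}.
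\]
Let $F$ be an $m$-dimensional space with an orthonormal basis $(f_k)$. On $\ell^2$ let $\Delta_1=\diag(5\cdot2^{-k})_{k\ge1}$ and $\Delta_2=\diag(4(-1)^k)_{k\ge1}$. The operators
\[
T_1=C_1\oplus0\oplus\Delta_1,\qquad T_2=C_2\oplus3iI\oplus i\Delta_2
\]
on $H=\CC^3\oplus F\oplus\ell^2$ commute, and $T_1$ is of trace class with trace $0$.

Put $a=e_2+11e_3$ and $b=33e_2-2e_3$. For $x=(x_1,x_2,x_3)\oplus f\oplus y$ we have
\begin{equation}\label{forms}
\Im\langle T_1x,x\rangle=-\Im\bigl(\bar x_1\langle x,a\rangle\bigr),\qquad
\Re\langle T_2x,x\rangle=\Re\bigl(\bar x_1\langle x,b\rangle\bigr).
\end{equation}
If $x_1=0$, then $\langle T_1x,x\rangle=5|x_3|^2+\langle\Delta_1y,y\rangle$. This vanishes exactly when $x$ lies in $N=\CC e_2\oplus F$. For a unit vector $x\in N$ we have
\begin{equation}\label{onN}
\langle T_2x,x\rangle=3i(1-|x_2|^2).
\end{equation}

Suppose that $(T_1,T_2)$ has a constant diagonal in a basis $(u_k)$. Since $T_1$ and $\Re T_2$ are compact, its value is $(0,i\alpha)$ with $\alpha\in\RR$. Let $J=\{k:\langle u_k,e_1\rangle=0\}$, so that $u_k\in N$ for $k\in J$. For $k\notin J$, \eqref{forms} shows that $\langle u_k,a\rangle\overline{\langle u_k,b\rangle}$ is purely imaginary. By Parseval's identity,
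\[
11=\langle b,a\rangle=\sum_k\Re\bigl(\langle u_k,a\rangle\overline{\langle u_k,b\rangle}\bigr)=33\sum_{k\in J}|\langle u_k,e_2\rangle|^2.
\]
By \eqref{onN}, each term of the last sum equals $1-\alpha/3$. Hence $J$ has a finite number $j\ge1$ of elements, and $\alpha=3-1/j$. The vectors $u_k$, $k\in J$, do not span $N$, since the sum equals $1/3$ rather than $1$. Thus $j\le m$.

Conversely, fix a positive integer $j\le m$, and put $\alpha=3-1/j$. Let $M\subset N$ be spanned by $g=(e_2+\sqrt2f_1)/\sqrt3$ and $f_2,\dots,f_j$. The compressions of $T_1$ and $T_2$ to $M$ are $0$ and $i\,\diag(2,3,\dots,3)$. By Parker's theorem they have the constant diagonal $(0,i\alpha)$.

The projections of $a$ and $b$ onto $M^\perp$ are $a'=a-g/\sqrt3$ and $b'=b-33g/\sqrt3$. They are nonzero and orthogonal to $e_1$ and to $\ell^2$, and $\langle a',b'\rangle=11-11=0$. Choose an orthonormal basis of $M^\perp$ containing $e_1$, $a'/\|a'\|$, $ib'/\|b'\|$ and the standard basis of $\ell^2$. Let $H_\RR$ be its closed real span. For $x\in H_\RR$ the numbers $x_1$ and $\langle x,a\rangle$ are real and $\langle x,b\rangle$ is purely imaginary. So both expressions in \eqref{forms} vanish on $H_\RR$.

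Let $B$ and $A$ be the selfadjoint operators on $H_\RR$ with the quadratic forms $\Re\langle T_1x,x\rangle$ and $\Im\langle T_2x,x\rangle-\alpha\|x\|^2$. Then $B$ is of trace class with trace $0$, and the essential spectrum of $A$ contains $4-\alpha>0$ and $-4-\alpha<0$. By $(*)$, both forms vanish on an orthonormal basis of $H_\RR$. This is also an orthonormal basis of the complex space $M^\perp$. Hence $(0,i\alpha)\in\Dc(T_1,T_2)$.

For the last assertion take $m=2$, pass to real and imaginary parts in the selfadjoint case, and append zero operators.
\end{proof}

\section{The trace criterion and convexity}

Up to and including Theorem \ref{zero}, the scalar field $\KK$ may be $\RR$ or $\CC$. Subspaces are closed. We write $P_E$ for the orthogonal projection onto $E$, $X_E=P_EX|_E$ for the compression, and $x\otimes x=\langle\cdot,x\rangle x$. For a tuple $B=(B_1,\dots,B_r)$ of selfadjoint operators and $\om\in\RR^r$ we put
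\[
B[x]=(\langle B_ix,x\rangle)_{i=1}^r,\qquad\om\cdot B=\sum_i\om_iB_i,\qquad\|B\|_1=\sum_i\|B_i\|_1,
\]
where $\|\cdot\|_1$ is the trace norm. Traces, products and compressions of tuples are taken entrywise.

Let $V$ be a finite-dimensional real space of bounded selfadjoint operators on $H$, and let $V_1$ be the subspace of its trace class elements. We call $V$ \emph{balanced} if $\tr X_+=\tr X_-$ for all $X\in V$. Equivalently, $\tr X=0$ for $X\in V_1$ and $\tr X_+=\infty$ for $X\in V\setminus V_1$. Since $\tr X_+$ is the supremum of $\tr(PX)$ over projections $P$ of finite rank, the property $\tr X_+=\infty$ survives trace class perturbations and compressions to subspaces of finite codimension.

A finite-dimensional subspace $M$ is \emph{hollow} if it has an orthonormal basis in which every $X\in V$ has zero diagonal. If $V$ is balanced and $M$ is hollow, then the space $V_{M^\perp}$ of compressions is balanced, and its trace class part is $(V_1)_{M^\perp}$.

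An orthonormal system $(v_j)$ is \emph{$V$-orthonormal} if $\langle Xv_j,v_k\rangle=0$ for all $X\in V$ and $j\ne k$. For a finite-dimensional subspace $F$ put $F^\sharp=(F\cup VF)^\perp$. This subspace has finite codimension. A $V$-orthonormal system in $F$ can be extended by any such system in $F^\sharp$.

The proof of the criterion rests on four lemmas. The first shows that the directions outside $V_1$ can be controlled freely.

\begin{lemma}\label{steinitz}
Let $A=(A_1,\dots,A_q)$ be a tuple in $V$ with $\tr(\om\cdot A)_+=\infty$ for all $\om\ne0$. Let $L$ be a subspace of finite codimension, and let $C>0$. Then there are a finite-dimensional subspace $F\subset L$, an integer $n\ge0$ with $n+1$ a power of $2$, and continuous maps $g_1,\dots,g_n$ from $\{a\in\RR^q:|a|\le C\}$ to $F$ such that, for each $a$, the system $(g_j(a))_{j=1}^n$ is $V$-orthonormal and
\[
\sum_{j=1}^nA[g_j(a)]=a.
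\]
\end{lemma}

\begin{proof}
If $q=0$, take $n=0$. Assume that $q\ge1$. Below, $K$ runs over the subspaces of finite codimension. Let $\Sigma(K)$ be the closure of the set of sums $\sum_jp_jA[v_j]$, where $(v_j)$ is a finite $V$-orthonormal system in $K$ and $0\le p_j\le1$. Put $G=\bigcap_K\Sigma(K)$. By extending systems and by scaling the weights we get
\begin{equation}\label{semigroup}
\Sigma(K)+G\subset\Sigma(K),\qquad t\Sigma(K)\subset\Sigma(K)\quad(0\le t\le1).
\end{equation}
Thus $G$ is a closed convex cone. We claim that $G=\RR^q$.

First, for $\om\ne0$ the functional $\sigma\mapsto\om\cdot\sigma$ is unbounded above on $\Sigma(K)$. Indeed, let $\mu_1\ge\mu_2\ge\dots$ be the min-max values of $(\om\cdot A)_K$. They are positive, and their sum diverges. Put $\kappa=\dim V+1$. The condition of being $V$-orthogonal to $j-1$ given vectors defines a subspace of codimension less than $\kappa j$ in $K$. So we can choose inductively a $V$-orthonormal sequence in $K$ with $\om\cdot A[v_j]\ge\mu_{\kappa j}/2$. By monotonicity, $\sum_j\mu_{\kappa j}=\infty$.

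Suppose that $G\ne\RR^q$. Then $N=(G\cap-G)^\perp$ is nonzero, and the closed cone $G\cap N$ contains no line. So there is a unit vector $\om\in N$ with $\om\cdot g<0$ for all nonzero $g\in G\cap N$. For each $K$ choose $\sigma\in\Sigma(K)$ with $\om\cdot\sigma\ge1$. Its projection $\sigma'$ onto $N$ has norm at least $1$, and \eqref{semigroup} gives $\sigma'/|\sigma'|\in\Sigma(K)$. Hence the compact sets
\[
\{g\in\Sigma(K)\cap N:\ |g|=1,\ \om\cdot g\ge0\}
\]
are nonempty. They are directed downwards, so they have a common point. This contradicts the choice of $\om$ and proves the claim.

Next, every $K$ contains unit vectors $w$ with $A[w]$ arbitrarily small. To see this, consider the compact set
\[
W=\bigcap_K\overline{\{A[w]:w\in K,\ \|w\|=1\}}.
\]
It is convex, because $A[\sqrt t\,v+\sqrt{1-t}\,w]=tA[v]+(1-t)A[w]$ for a $V$-orthonormal pair $v,w$. By compactness it meets each half-space $\{a:\om\cdot a\ge0\}$. Therefore $0\in W$.

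Now take a simplex with vertices $a_0,\dots,a_q$ whose interior contains the ball $\{|a|\le C\}$. Choose $\e>0$ so that this remains true when the vertices are moved by less than $2\e$. By the claim, there are a $V$-orthonormal system $v_1,\dots,v_n$ in $L$ and weights $p^0,\dots,p^q\in[0,1]^n$ with
\[
\Bigl|\sum_jp^l_jA[v_j]-a_l\Bigr|<\e,\qquad0\le l\le q.
\]
Adding vectors of weight zero, we may assume that $n+1$ is a power of $2$. Extend the system within $L$ by $w_1,\dots,w_n$ with $\sum_j|A[w_j]|<\e$, and let $F$ be the span of all $2n$ vectors.

For $p\in[0,1]^n$ the vectors $g_j=\sqrt{p_j}\,v_j+\sqrt{1-p_j}\,w_j$ are $V$-orthonormal. The sum $\sum_jA[g_j]$ is an affine function of $p$, and its value $a_l'$ at $p^l$ is within $2\e$ of $a_l$. It remains to take $p=\sum_lc_l(a)p^l$, where $c_l(a)$ are the barycentric coordinates of $a$ with respect to $a_0',\dots,a_q'$.
\end{proof}

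Let $B$ be an $r$-tuple of selfadjoint operators on a finite-dimensional space $E$. We call $x\in E$ a \emph{regular zero} of $B$ if $B[x]=0$ and $(\om\cdot B)x\ne0$ for all $\om\ne0$. The latter condition means that the real derivative of the map $y\mapsto B[y]$ at $x$ is onto $\RR^r$. Let $\cZ(B)$ be the closed convex cone generated by the operators $x\otimes x$, where $x$ is a regular zero. For $r=0$ this is the cone of all positive operators. Every $R\in\cZ(B)$ satisfies $\tr(RB)=0$. Moreover, a linear map $C$ into $E$ takes regular zeros of $C^*BC$ to regular zeros of $B$, so that
\begin{equation}\label{congr}
C\,\cZ(C^*BC)\,C^*\subset\cZ(B).
\end{equation}

The second lemma turns regular zeros of $V_1$ into hollow subspaces for all of $V$.

\begin{lemma}\label{realize}
Let $V$ be balanced, let $B$ be a basis of $V_1$, and let $E\subset H$ be a finite-dimensional subspace. If $R\in\cZ(B_E)$, $R\le I_E$ and $\e>0$, then there is a hollow subspace $M$ with $\|(P_M)_E-R\|<\e$.
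\end{lemma}

\begin{proof}
By approximation we may assume that $R=\sum_{k=1}^mx_k\otimes x_k$ with regular zeros $x_k$, and that $\|R\|<1$. Choose neighbourhoods $O_k\subset E$ of $x_k$ such that, for $z=(z_1,\dots,z_m)\in\prod_kO_k$, the operator $R(z)=\sum_kz_k\otimes z_k$ satisfies $\|R(z)\|<1$ and $\|R(z)-R\|<\e$. By the implicit function theorem there are $\de>0$ and continuous maps
\[
\phi_k:\{b\in\RR^r:|b|\le\de\}\to O_k\quad\text{with}\quad B[\phi_k(b)]=b.
\]

Since $B$ is of trace class, there is a subspace $L\subset E^\sharp$ of finite codimension with $\|B_L\|_1<\de$. Fix an $m$-dimensional subspace $Y\subset L$ and an orthonormal basis of it. The Gram matrix $\Gamma(z)=(\langle z_k,z_l\rangle)$ has norm $\|R(z)\|<1$. Let $y_k(z)\in Y$ be the vector whose coordinates form the $k$-th row of $(I-\Gamma(z))^{1/2}$. Then the vectors $u_k(z)=z_k+y_k(z)$ are orthonormal and depend continuously on $z$.

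Complete $B$ to a basis of $V$ by a tuple $A$, and let $C>\sum_i\|A_i\|$. For $k=1,\dots,m$ in turn, apply Lemma \ref{steinitz} to $L\cap(Y+F_1+\dots+F_{k-1})^\sharp$. This gives a subspace $F_k$ and maps $g_{k,1},\dots,g_{k,n_k}$. Let $M_k(z)$ be the span of the $V$-orthonormal system
\begin{equation}\label{system}
u_k(z),\qquad g_{k,j}\bigl(-A[u_k(z)]\bigr)\quad(1\le j\le n_k).
\end{equation}
The subspaces $M_k(z)$ are mutually orthogonal, and
\[
\tr A_{M_k(z)}=0,\qquad\tr B_{M_k(z)}=B[z_k]+\rho_k(z).
\]
Here $\rho_k(z)$ is the sum of the values of $B[\cdot]$ at $y_k(z)$ and at the $g_{k,j}$. These are mutually orthogonal vectors of norm at most $1$ in $L$. So $\rho_k$ is continuous and $|\rho_k|\le\|B_L\|_1<\de$.

By Brouwer's theorem, the map
\[
(b_k)_{k=1}^m\mapsto\bigl(-\rho_k(\phi_1(b_1),\dots,\phi_m(b_m))\bigr)_{k=1}^m
\]
has a fixed point in the product of the closed $\de$-balls. For the corresponding $z=(\phi_k(b_k))_k$, every $X\in V$ compresses on $M_k(z)$ to a matrix of trace zero that is diagonal in the basis \eqref{system}. As $n_k+1$ is a power of $2$, we can change this basis by a normalized Hadamard matrix, which makes all diagonal entries zero. Thus $M=\bigoplus_kM_k(z)$ is hollow. Finally, $(P_M)_E=R(z)$, because $L\perp E$.
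\end{proof}

The remaining two lemmas supply elements of the cone $\cZ(B)$.

\begin{lemma}\label{two}
Let $B=(B_1,B_2)$ be a linearly independent pair of selfadjoint operators on a finite-dimensional complex space $E$. If $R$ is positive definite and $\tr(RB)=0$, then $R\in\cZ(B)$.
\end{lemma}

\begin{proof}
Apply Parker's theorem to $R^{1/2}(B_1+iB_2)R^{1/2}$, obtaining an orthonormal basis $(u_k)$. The vectors $x_k=R^{1/2}u_k$ span $E$, satisfy $B[x_k]=0$, and give $R=\sum_kx_k\otimes x_k$. So it suffices to show that every zero $x$ of $B[\cdot]$ is a limit of regular zeros. Note that every nonzero $\om\cdot B$ is indefinite, since $\tr(RB)=0$.

Suppose first that $x$ is not regular and lies outside the common kernel of $B_1$ and $B_2$. After a real linear change of the pair we have $B_1x=0\ne B_2x$. As $B_1$ is indefinite, the vectors $w$ with $\langle B_1w,w\rangle=0$ and $B_1w\ne0$ span $E$. Choose such a $w$ with $\langle B_2x,w\rangle\ne0$, and put $x_t=x+tw$ for $t\in\CC$. Then $\langle B_1x_t,x_t\rangle=0$, and
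\[
\langle B_2x_t,x_t\rangle=2\Re\bigl(t\langle w,B_2x\rangle\bigr)+|t|^2\langle B_2w,w\rangle
\]
vanishes on a line or a circle through $t=0$. For small $t\ne0$ the vector $B_1x_t=tB_1w$ is nonzero and orthogonal to $w$, whereas $\langle B_2x_t,w\rangle\ne0$. So these zeros $x_t$ are regular.

Some $x_k$ lies outside the common kernel, so by the above a regular zero $z$ exists. If $x$ is in the common kernel, then $x+tz$ is a regular zero for every $t\ne0$.
\end{proof}

By a \emph{core} we mean a linearly independent tuple of real diagonal matrices of trace zero on some $\KK^m$. The point of the next lemma is that its constant does not depend on $\dim E$.

\begin{lemma}\label{core}
For each core $D$ on $\KK^m$ there is $\e_D>0$ with the following property. If $E\supset\KK^m$ is a finite-dimensional Hilbert space and $B$ is a tuple of selfadjoint operators on $E$ with $\tr B=0$ and $\|B-D\oplus0\|_1<\e_D$, then $I_E\in\cZ(B)$.
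\end{lemma}

\begin{proof}
We first find $\de>0$ such that, for selfadjoint $R$ and tuples $B$ on $\KK^m$,
\begin{equation}\label{local}
\|B-D\|_1<\de,\quad\|R-I\|<\de,\quad\tr(RB)=0\quad\Longrightarrow\quad R\in\cZ(B).
\end{equation}
Write $B^\perp$ for the real space of selfadjoint $R$ with $\tr(RB)=0$. Let $\mu_1,\dots,\mu_m\in\RR^r$ be the diagonal entries of $D$. The subspace $\{p\in\RR^m:\sum_jp_j\mu_j=0\}$ contains $(1,\dots,1)$. So it is spanned by a finite set $\Pi\subset(0,\infty)^m$ with average $(1,\dots,1)$. Let $x_1,\dots,x_N$ be all the vectors $(\zeta_j\sqrt{p_j})_{j=1}^m$ with $p\in\Pi$, $\zeta_j\in\KK$ and $\zeta_j^4=1$. They are regular zeros of $D$, and $N^{-1}\sum_kx_k\otimes x_k=I$.

Let $Q$ be selfadjoint with $\langle Qx_k,x_k\rangle=0$ for all $k$. Averaging against $\zeta_j\bar\zeta_l$ shows that $Q$ is diagonal. Its diagonal is orthogonal to $\Pi$, so $Q$ is a linear combination of the members of $D$. Hence some of the operators $x_k\otimes x_k$ form a basis of $D^\perp$.

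For $B$ near $D$ we have $\dim B^\perp=\dim D^\perp$, and the implicit function theorem gives regular zeros $x_k(B)$ of $B$ that tend to $x_k$ as $B\to D$. So the corresponding operators $x_k(B)\otimes x_k(B)$ form a basis of $B^\perp$ with uniformly bounded coordinate functionals. If $\de$ is small, the operator
\[
R-N^{-1}\sum_kx_k(B)\otimes x_k(B)\in B^\perp
\]
has coordinates of modulus less than $1/N$ in this basis. This proves \eqref{local}.

The tuple $D\oplus0$ on $\KK^{m+1}$ is a core too. If a tuple $B'$ on $\KK^{m+1}$ is close to it, then, since $D$ is linearly independent, the equation $\tr((W\oplus1)B')=0$ has a selfadjoint solution $W$ on $\KK^m$ close to $I$. By \eqref{local} for this core, there is $\gamma>0$ such that
\begin{equation}\label{onemore}
\|B'-D\oplus0\|_1\le2\gamma\quad\Longrightarrow\quad W\oplus1\in\cZ(B')\text{ for some $W$ with }\|W\|\le2.
\end{equation}

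Put $\e_D=\min(\gamma,\de,\gamma\de/2)$, and let $B$ be as in the statement. Write $K=B-D\oplus0$ and $G=\sum_i|K_i|$, so that $\tr G<\e_D$. Let $(y_k)$ be an orthonormal basis of $E\ominus\KK^m$. Choose $s_k>0$ with
\[
\langle Gy_k,y_k\rangle\le\gamma s_k^2,\qquad\sum_ks_k^2<\e_D/\gamma.
\]
Define $C_k:\KK^{m+1}\to E$ by $C_k(z,t)=z+ty_k/s_k$. Then
\[
\|C_k^*BC_k-D\oplus0\|_1=\|C_k^*KC_k\|_1\le\tr(C_k^*GC_k)\le\e_D+\gamma\le2\gamma.
\]
By \eqref{onemore} and \eqref{congr}, there are $W_k$ on $\KK^m$ with $\|W_k\|\le2$ and
\[
s_k^2W_k+y_k\otimes y_k\in\cZ(B).
\]
Subtracting all these operators from $I_E$ leaves the operator $R=I-\sum_ks_k^2W_k$ on $\KK^m$. It satisfies $\|R-I\|<\de$, and $\tr(RB_{\KK^m})=0$ because $\tr B=0$. By \eqref{local} and \eqref{congr} it belongs to $\cZ(B)$. Hence so does $I_E$.
\end{proof}

We can now prove the criterion for zero diagonals.

\begin{theorem}\label{zero}
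Let $V$ be a balanced space on an infinite-dimensional separable Hilbert space $H$ over $\KK$. Suppose that $V_1$ is commutative, or that $\KK=\CC$ and $\dim V_1=2$. Then there is an orthonormal basis of $H$ in which every $X\in V$ has zero diagonal.
\end{theorem}

\begin{proof}
Call a balanced space \emph{admissible} if its trace class part has a basis $B=(B_1,\dots,B_r)$ such that one of the following holds:
\begin{itemize}
\item[(a)] $r=0$, or $\KK=\CC$ and $r=2$;
\item[(b)] $\|B-JDJ^*\|_1<\e_D$ for a core $D$ on $\KK^m$ and an isometry $J:\KK^m\to H$.
\end{itemize}

We need an estimate for compressions. Let $E$ and $M$ be finite-dimensional subspaces, and put $Q=I_E-(P_M)_E$. By the polar decomposition, $P_{M^\perp}|_E=UQ^{1/2}$ for an isometry $U:E\to M^\perp$. Therefore
\begin{equation}\label{rest}
\|B_{M^\perp}-UQ^{1/2}B_EQ^{1/2}U^*\|_1\le\|B-P_EBP_E\|_1.
\end{equation}
The right side tends to $0$ along any increasing sequence of subspaces $E$ with dense union.

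\smallskip
\emph{Step 1. If $V_1\ne\{0\}$ is commutative, then $V_{M^\perp}$ is admissible for some hollow $M$.}

Let $B$ be a basis of $V_1$, and let $(e_j)$ be an orthonormal basis of common eigenvectors. The vectors $\mu_j=B[e_j]$ span $\RR^r$, and $\sum_j\mu_j=0$. Choose $m_0$ such that $\mu_1,\dots,\mu_{m_0}$ span $\RR^r$. Then we can write
\[
\sum_{j\le n}\mu_j=\sum_jc_{n,j}\mu_j,\qquad\text{where $c_{n,j}=0$ for $j>m_0$, and }\lim_{n\to\infty}c_{n,j}=0.
\]
Fix $m\ge m_0$ with all $|c_{m,j}|<1$, and put $t_j=(1-c_{m,j})/2\in(0,1)$ for $j\le m$. Then $D=\diag(t_j\mu_j)_{j\le m}$ is a core on the span of $e_1,\dots,e_m$.

For $n>m$ let $E_n$ be the span of $e_1,\dots,e_n$. Put $s_j=t_j+c_{n,j}$ for $j\le m$, and $s_j=0$ for $m<j\le n$. If $n$ is large, then $0\le s_j<1$ and $\sum_{j\le n}(1-s_j)\mu_j=0$. So the vectors $\sum_{j\le n}\pm\sqrt{1-s_j}\,e_j$ are regular zeros of $B_{E_n}$. Averaging over the signs gives $\diag(1-s_j)\in\cZ(B_{E_n})$.

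By Lemma \ref{realize} there are hollow subspaces $M_n$ such that $Q_n=I_{E_n}-(P_{M_n})_{E_n}$ satisfies $\|Q_n-\diag(t_j)\oplus0\|\to0$. By \eqref{rest},
\[
\|B_{M_n^\perp}-U_n(D\oplus0)U_n^*\|_1\to0
\]
for some isometries $U_n$. Thus, for large $n$, the tuple $B_{M_n^\perp}$ is linearly independent and satisfies (b).

\smallskip
\emph{Step 2. If $V$ is admissible and $h\in H$, then there is a hollow $M$ such that $V_{M^\perp}$ is admissible and $\|P_{M^\perp}h\|^2\le\frac23\|h\|^2$.}

Choose increasing finite-dimensional subspaces $E_n$ with dense union such that $h\in E_1$, the tuple $B_{E_1}$ is linearly independent, and, in case (b), $J\KK^m\subset E_1$. We have $\tr B_{E_n}\to0$. So, correcting the identity on $E_1$, we find selfadjoint operators $S_n$ on $E_n$ with
\[
\|S_n-I_{E_n}\|\to0,\qquad\tr(S_nB_{E_n})=0.
\]
For large $n$ we have $S_n\in\cZ(B_{E_n})$. In case (a) this is trivial or follows from Lemma \ref{two}. In case (b), apply Lemma \ref{core} to $S_n^{1/2}B_{E_n}S_n^{1/2}$ and use \eqref{congr}.

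Lemma \ref{realize} with $R=S_n/2$ gives hollow subspaces $M_n$ with
\[
\bigl\|(P_{M_n})_{E_n}-\tfrac12I_{E_n}\bigr\|\to0.
\]
Hence $\|P_{M_n^\perp}h\|^2\to\frac12\|h\|^2$. By \eqref{rest}, there are isometries $U_n$ with
\[
\|2B_{M_n^\perp}-U_nB_{E_n}U_n^*\|_1\to0.
\]
So for large $n$ the tuple $2B_{M_n^\perp}$ is linearly independent, and it is a basis of the trace class part of $V_{M_n^\perp}$. Thus (a) is preserved. So is (b), with the same core and the isometry $U_nJ$, because the inequality in (b) is strict.

\smallskip
\emph{Step 3.} By Step 1 we may assume that $V$ is admissible. Let $(h_k)$ list a countable dense subset of $H$, each element appearing infinitely often. Put $H_1=H$. Apply Step 2 in $H_k$ to the vector $P_{H_k}h_k$ to get a hollow $M_k\subset H_k$, and put $H_{k+1}=H_k\ominus M_k$. Then $\|P_{H_k}h\|\to0$ for each $h$ in the dense set. Hence $H=\bigoplus_kM_k$, and the bases of the hollow subspaces $M_k$ together form the required basis.
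\end{proof}

We return to complex scalars. The following is the main result of the paper. For $n=1$ we always have $\dim\cS(T)\le2$, so it contains both the Fan--Fong theorem and \cite[Theorem 3.9]{MT2}.

\begin{theorem}\label{main}
Let $\cT\in B(H)^n$, and suppose that $\cS(\cT)$ is commutative or has dimension at most $2$. Then $\Dc(\cT)=\Lambda(\cT)$. Moreover,
\begin{equation}\label{segment}
t\alpha+(1-t)\beta\in\Dc(\cT)\quad\text{for all }\alpha\in\Dc(\cT),\ \beta\in W_e(\cT),\ t\in(0,1).
\end{equation}
In particular, $\Dc(\cT)$ is convex.
\end{theorem}

\begin{proof}
If $\la\in\Lambda(\cT)$, then the real span $V$ of the operators $\Re(T_j-\la_j)$ and $\Im(T_j-\la_j)$ is balanced, and $V_1\subset\cS(\cT)$. Theorem \ref{zero} gives $\la\in\Dc(\cT)$. The opposite inclusion was noted in the introduction.

Now let $\la=t\alpha+(1-t)\beta$ be as in \eqref{segment}, and fix $c\in\CC^n$. Put $X=\Re\sum_jc_jT_j$, and let $a,b,l$ be the values of $z\mapsto\Re\sum_jc_jz_j$ at $\alpha,\beta,\la$. If $a=b$, then $X-l=X-a$ has a zero diagonal, so its positive and negative parts have equal traces. Otherwise $l$ lies strictly between two points of $W_e(X)$, which is the convex hull of the essential spectrum of $X$. Then both traces are infinite. Hence $\la\in\Lambda(\cT)$.
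\end{proof}

\begin{corollary}\label{classes}
Property \eqref{segment} holds, and $\Dc(\cT)$ is convex, in each of the following cases:
\begin{itemize}
\item[(i)] $\cT$ is a triple of selfadjoint operators;
\item[(ii)] $\cT$ is a commuting tuple all of whose linear combinations are hyponormal, for instance a commuting normal or jointly subnormal tuple.
\end{itemize}
In case \textup{(ii)} one also has $\Dc(\cT)=\Lambda(\cT)$.
\end{corollary}

\begin{proof}
(i) Since $I\notin\cS(\cT)$, we have $\dim\cS(\cT)\le3$. If the dimension is at most $2$, apply Theorem \ref{main}. If it is $3$, then each $T_j$ is a scalar plus a trace class operator. So $W_e(\cT)$ is a single point, and there is nothing to prove.

(ii) Let $X\in\cS(\cT)$. Write $X=\Re S+s$, where $s\in\RR$ and $S$ is a linear combination of the $T_j$. The operator $S^*S-SS^*=2i[X,\Im S]$ is positive. It has trace zero, because $X$ is of trace class. So $S$ is normal. By Fuglede's theorem $S^*$ commutes with each $T_j$, and hence $X$ commutes with all $T_j$ and $T_j^*$. Thus $\cS(\cT)$ is commutative, and Theorem \ref{main} applies.
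\end{proof}

\section{Final remarks}

For the pair in Theorem \ref{pair}, the space $\cS(T_1,T_2)$ is spanned by $\Re T_1$, $\Im T_1$ and $\Re T_2$. The set $\Lambda(T_1,T_2)$ contains all the points $(0,i\alpha)$ with $|\alpha|<4$, while $\Dc(T_1,T_2)$ is discrete. So both the trace criterion and convexity can fail when $\dim\cS(\cT)=3$. We do not have a description of $\Dc(\cT)$ for general tuples with $\cS(\cT)$ non-commutative and of dimension at least $3$.

On real Hilbert spaces the threshold is lower by one. Theorem \ref{zero} and the proofs of Theorem \ref{main} and Corollary \ref{classes}(i) give convexity for every pair of selfadjoint operators. For triples it fails.

\begin{example}
Let $\Delta_1,\Delta_2$ be as in the proof of Theorem \ref{pair}. On the real space $\RR^3\oplus\ell^2$, with elements $(x_1,x_2,x_3)\oplus y$, consider the selfadjoint operators with the quadratic forms
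\[
x_1x_3,\qquad\langle\Delta_1y,y\rangle-5x_3^2,\qquad2x_2^2+\langle\Delta_2y,y\rangle.
\]
The first two operators are compact, so every constant diagonal has the form $(0,0,\alpha)$. A basis vector with $x_1\ne0$ then lies in the plane spanned by $e_1$ and $e_2$. Since $e_1$ is in the span of these vectors, either $\pm e_1$ is a basis vector or two basis vectors span the plane. Hence $\alpha=0$ or $\alpha=1$. Both values occur: start with $e_1$, or with $(e_1\pm e_2)/\sqrt2$, and apply $(*)$ on the orthogonal complement, where the first form vanishes identically.
\end{example}

\begin{remark}
Bourin \cite[Section 5.6.3]{B2} observes that $\Dc(T)$ is analytic, and that he knows no example where it is not Borel. In fact $\Lambda(\cT)$ is always a $G_\de$ set. Hence so is $\Dc(\cT)$ in the setting of Theorem \ref{main}, in particular for every single operator.

To see this, pass to the tuple $A$ of real and imaginary parts. Let $\Omega$ be the subspace of those $\om$ for which $\om\cdot A$ is a scalar plus a trace class operator. The requirement that $\om\cdot(A-\la)$ be of trace class with trace zero for all $\om\in\Omega$ defines an affine subspace or the empty set. A point $\la$ of this set belongs to $\Lambda(\cT)$ exactly when $\tr(\om\cdot(A-\la))_+=\infty$ for all unit vectors $\om\perp\Omega$. This trace is lower semicontinuous in $(\om,\la)$. By compactness its infimum over such $\om$ is lower semicontinuous in $\la$, and so it is infinite on a $G_\de$ set.
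\end{remark}

\end{document}
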